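\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmintro}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\X}{\leqslant_{L^X}}
\newcommand{\Z}{\mathbb{Z}}

\title{Gradedness and shellability for the intermediate orders of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Each set of reflections of a Coxeter group determines a subgraph of the
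Bruhat graph, and hence a partial order. We find a necessary and sufficient
condition for this order to be graded by length. For finite and affine groups
we also decide when the parabolic projections preserve it. We then prove the
shellability conjecture of Carnevale, Dyer and Sentinelli for $k$-intermediate
and $k$-absolute orders, in every Coxeter group of finite rank. The same proof
shows that all noncrossing partition posets are shellable.
\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$ and
set of reflections $T$. For $X\subseteq T$, let $\X$ be the order generated by
the relations $u<tu$, where $t\in X$ and $\ell(u)<\ell(tu)$. The choices $X=S$
and $X=T$ give the left weak order and the Bruhat order. The sets
$T_k=\{t\in T:\ell(t)\leq 2k+1\}$ give the \emph{$k$-intermediate orders} of
Carnevale, Dyer and Sentinelli \cite{CDS}.

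The main theorems of \cite{CDS} assume that $X$ is an order ideal of a certain
poset $(T,\sqsubseteq)$. They state that $(W,\X)$ is then graded by length, and
that the projections $P^J$ on the parabolic quotients are order preserving
\cite[Theorems 3.3 and 3.7]{CDS}. In type $A$ the first statement is also known
as the chain property of the $h$-Bruhat order of a Hessenberg variety; see
\cite[Proposition 2.4]{CP}.

Our first result replaces the hypothesis by a necessary and sufficient one; see
Theorem~\ref{thm:graded}.

\begin{thmintro}
For every Coxeter system and every $X\subseteq T$, the poset $(W,\X)$ is graded
by $\ell$ if and only if the following holds. Whenever $x\in W$, $s\in S$ and
$t\in X$ are such that $x,xs,txs,tx$ have consecutive increasing lengths, the
relation $x\X tx$ is not a covering relation. In this case all the functions
$P^J$ are order preserving.
\end{thmintro}

Each instance of this condition is an explicit requirement on five reflections
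of a dihedral subgroup. For finite and affine $W$ we determine which instances
occur (Corollary~\ref{cor:local}), and we characterize the sets $X$ for which
the functions $P^J$ are order preserving (Theorem~\ref{thm:proj}). It follows
that, for finite $W$, the hypothesis of \cite{CDS} is necessary exactly when the
Coxeter matrix has no entry larger than $4$.

Our second result strengthens gradedness to shellability below a Coxeter
element. It proves both parts of \cite[Conjecture 4.3]{CDS}; see
Theorems~\ref{thm:lattice} and~\ref{thm:shell}, which cover more general sets $X$.

\begin{thmintro}
Let $c$ be a Coxeter element of any Coxeter system of finite rank, and let
$k\geq0$. The interval $[e,c]_k$ of the $k$-intermediate order and the interval
$[e,c]_{ak}$ of the $k$-absolute order are shellable. So is the noncrossing
partition poset, that is, the interval $[e,c]$ of the absolute order.
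\end{thmintro}

The conjecture was checked by computer in small finite types in \cite{CDS}.
Noncrossing partition posets are known to be EL-shellable for finite groups
\cite{ABW}, for affine groups \cite{PS} and in rank three \cite{DPS}; see
\cite{CPZ} for a recent account. To our knowledge, their shellability in general
is new.

As in \cite{ABW}, the first chain of each interval in our shelling comes from a
simple system. However, we order the reflections separately for each
factorization of $c$. These orders come from an acyclicity theorem of Buan,
Reiten and Thomas \cite{BRT} on exceptional sequences, which we transfer to
arbitrary Coxeter groups by unfolding. Unfolding is a known technique; see
\cite{Crisp} and, for quivers, \cite{EH,Heng}. Wegener \cite{Weg} recently used
it to show that prefixes of Coxeter elements are Coxeter elements of the
reflection subgroups they generate.

Section~\ref{sec:prelim} lists the results that we quote.
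Section~\ref{sec:graded} treats gradedness and projections, and
Section~\ref{sec:shell} treats shellability and ends with some questions.

\section{Notation and preliminaries}\label{sec:prelim}

Our reference for Coxeter groups is \cite{BB}. We write $[n]=\{1,\dots,n\}$.
The Bruhat order is $\leq$, and $\lessdot$ is its covering relation. The
\emph{Bruhat graph} has an arrow $u\to tu$ with label $t\in T$ whenever
$\ell(u)<\ell(tu)$. An \emph{$X$-path} is a directed path with all labels in
$X$, so that $u\X v$ if and only if there is an $X$-path from $u$ to $v$. For
$J\subseteq S$, $P^J(w)$ is the shortest element of $wW_J$.

Let $N(w)=\{t\in T:\ell(tw)<\ell(w)\}$. For $s\in S$, the sets $N(w)$ and
$N(ws)$ differ only in $wsw^{-1}$. Consequently:
\begin{equation}\label{eq:translate}
\text{if $u\to v$ and $v\neq us$, then $us\to vs$, with the same label.}
\end{equation}
Also, for $t\in T$ and $u\in W$,
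\begin{equation}\label{eq:diff}
\ell(tu)-\ell(u)=\ell(t)-2\,|N(t)\cap N(u)|.
\end{equation}
We use the lifting property in the following form: if $u<v$, $u<us$ and $vs<v$,
then $us\leq v$ and $u\leq vs$.

Let $V$ be the geometric representation, with its form normalized so that
$(\beta,\beta)=2$ for all roots. The positive root of $t\in T$ is $\beta_t$, and
we put $(t\,|\,t')=(\beta_t,\beta_{t'})$. A reflection subgroup $W'$ is a
Coxeter group with respect to its \emph{canonical generators}, the reflections
$t$ such that $N(t)\cap W'=\{t\}$. Its length function is denoted by $\ell'$.

\begin{thm}[Dyer \cite{Dy1,Dy2}]\label{thm:dyer}
\begin{enumerate}
\item Let $W'$ be a reflection subgroup. Every coset $W'x$ contains an element
$x_0$ such that $w\mapsto wx_0$ is a label-preserving isomorphism from the
Bruhat graph of $W'$ to the subgraph induced on $W'x$. For the coset $W'$ we
have $x_0=e$.
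\item A set $A\subseteq T$ is the set of canonical generators of
$\langle A\rangle$ if and only if, for all distinct $t,t'\in A$, the number
$-(t\,|\,t')$ is at least $2$ or equals $2\cos(\pi/m)$ for an integer $m\geq2$.
\item Two distinct reflections lie in a unique maximal dihedral reflection
subgroup. It is generated by the reflections whose roots lie in the plane
spanned by the two given roots.
\end{enumerate}
\end{thm}

The order $\sqsubseteq$ of \cite{CDS} is generated by the relations
$t'\sqsubseteq t$, where $t'$ and $t$ are reflections joined by a directed path
from $t'$ to $t$ inside a dihedral reflection subgroup.

Let $W'$ be a dihedral reflection subgroup with canonical generators $a,b$, and
let $m\leq\infty$ be the order of $ab$. For $i\in\Z$ put
\[
z_{2i}=(ab)^i,\qquad z_{2i+1}=(ab)^ia,\qquad r_i=z_{2i-1}.
\]
The $r_i$ are the reflections of $W'$, with $r_1=a$ and $r_0=b$. We have
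\[
r_jz_i=z_{2j-1-i},\qquad \ell'(z_i)=|i|\quad\text{for }|i|\leq m .
\]
Exchanging the names of $a$ and $b$ exchanges $z_i$ with $z_{-i}$, and $r_i$ with
$r_{1-i}$. If $m<\infty$ and $i,j\in[m]$, the positive roots of $r_i$ and $r_j$
form the angle $|i-j|\pi/m$.

The last theorem of this section is needed only in Section~\ref{sec:shell}.
Let $Q$ be a quiver with vertex set $[\nu]$, all of whose arrows go from a smaller
to a larger vertex. We consider finite-dimensional complex representations, and
write $\Ext$ for $\Ext^1$; this functor is right exact in each variable. The
Euler form on $\Z^\nu$ takes the value $\dim\Hom(E,E')-\dim\Ext(E,E')$ on the
dimension vectors of $E$ and $E'$. Its symmetrization is denoted by
$(\cdot,\cdot)$. The reflection in a real root $\gamma$ is $\sigma_\gamma$, and
$\sigma_1,\dots,\sigma_\nu$ are the simple reflections.

An indecomposable $E$ with $\Ext(E,E)=0$ is \emph{exceptional}; it is determined
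by its dimension vector. A \emph{complete exceptional sequence} is a sequence
$(E_1,\dots,E_\nu)$ of exceptional representations with
$\Hom(E_j,E_i)=\Ext(E_j,E_i)=0$ for $i<j$.

\begin{thm}\label{thm:quiver}
\begin{enumerate}
\item \textup{\cite{CB,IS}} Positive real roots $\gamma_1,\dots,\gamma_\nu$ are
the dimension vectors of a complete exceptional sequence if and only if
$\sigma_{\gamma_1}\cdots\sigma_{\gamma_\nu}=\sigma_1\cdots\sigma_\nu$.
\item \textup{\cite[Lemma 4.1]{HR}} If $E,E'$ are indecomposable and
$\Ext(E',E)=0$, then every nonzero map $E\to E'$ is injective or surjective.
\item \textup{\cite[Theorem 1.4]{BRT}} Given a complete exceptional sequence,
draw an arrow from $E_i$ to $E_j$, for $i\neq j$, if $\Hom(E_i,E_j)\neq0$ or
$\Ext(E_j,E_i)\neq0$. The resulting quiver has no oriented cycle.
\item \textup{\cite{CB,Ri}} Given a complete exceptional sequence, the smallest
full subcategory containing $E_1,\dots,E_h$ and closed under kernels, cokernels
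and extensions is
\[
\{M:\Hom(E_j,M)=\Ext(E_j,M)=0\text{ for all }j>h\}.
\]
If $\Hom(E_i,E_j)=0$ for all distinct $i,j\leq h$, then its simple objects are
exactly $E_1,\dots,E_h$.
\end{enumerate}
\end{thm}

\section{Graded intermediate orders}\label{sec:graded}

We say that $(W,\X)$ is \emph{graded by $\ell$} if each of its covering relations
increases $\ell$ by one. When $S\subseteq X$ this is the same as being graded,
since the saturated chains of the weak order starting at $e$ force any rank
function to be $\ell$ plus a constant.

\begin{dfn}
A \emph{ladder} is a triple $(x,s,t)\in W\times S\times T$ such that
$x\lessdot xs\lessdot txs\lessdot tx$. Its \emph{subgroup} is the maximal dihedral
reflection subgroup containing $t$ and $xsx^{-1}$. A maximal dihedral reflection
subgroup is \emph{tight at $t$} if it is the subgroup of some ladder $(x,s,t)$.
\end{dfn}

By \eqref{eq:diff}, a ladder satisfies $xsx^{-1}\in N(t)$. Hence only finitely
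many subgroups are tight at a given $t$.

\begin{dfn}
Let $W'$ be a maximal dihedral reflection subgroup and let $t=r_j\notin\{a,b\}$.
Put $t^-=r_{j-1}$, $t^+=r_{j+1}$ and $t^*=r_{1-j}$. The set $X$ satisfies
condition $G(W',t)$ if
\[
\{t^-,t^+\}\subseteq X,\qquad\text{or}\qquad
\{a,b\}\subseteq X\ \text{ and }\ \{t^-,t^+,t^*\}\cap X\neq\varnothing .
\]
\end{dfn}

The condition does not depend on the naming of $a$ and $b$.

We record a simple observation. Suppose that $xsx^{-1}\in W'$, where $s\in S$, and
write $x=zx_0$ as in Theorem~\ref{thm:dyer}(1). Then
\begin{equation}\label{eq:canonical}
xs=zs'x_0\quad\text{for a canonical generator $s'$ of $W'$.}
\end{equation}
Indeed, $s'=x_0sx_0^{-1}$ lies in $W'$. Counting incoming arrows gives
$|N(wx_0)\cap W'|=\ell'(w)$ for all $w\in W'$. Thus $N(x_0)\cap W'$ is empty,
$N(x_0s)\cap W'=\{s'\}$, and $\ell'(s')=1$.

The next lemma is a labelled form of Dyer's description of the intervals of
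length three whose endpoints are joined by an arrow \cite[Section 3]{Dy2}.

\begin{lem}\label{lem:ladder}
Let $(x,s,t)$ be a ladder with subgroup $W'$. For a suitable naming of $a$ and
$b$, we have $t=r_j$ with $2\leq j\leq m-1$, and $xsx^{-1}=t^-$. The Bruhat
interval $[x,tx]$ has two atoms $xs,y$ and two coatoms $txs,y'$. Its maximal
chains have the following labels:
\[
\begin{array}{ll@{\qquad}ll}
x,\ xs,\ txs,\ tx: & (t^-,t,t^+), & x,\ xs,\ y',\ tx: & (t^-,b,a),\\
x,\ y,\ txs,\ tx: & (b,a,t^+), & x,\ y,\ y',\ tx: & (b,t^*,a).
\end{array}
\]
\end{lem}

\begin{proof}
Write $x=zx_0$ and $xs=zs'x_0$ as in \eqref{eq:canonical}. The three covering
relations of the ladder are also covering relations in $W'$, so
$\ell'(tz)=\ell'(z)+3$. In particular $t\notin\{a,b\}$.

Name the generators so that $z=z_{j-2}$ and $zs'=z_{j-1}$, where
$2\leq j\leq m-1$. Then $tzs'=z_{\pm j}$, and the minus sign would give $t=b$.
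Hence $t=r_j$ and $tz=z_{j+1}$. Put $y=z_{1-j}x_0$ and $y'=z_{-j}x_0$. The formula
$r_hz_i=z_{2h-1-i}$ gives the four paths and their labels. They are maximal
chains of $[x,tx]$ because each has three arrows.

It remains to exclude other elements. If $w\neq xs$ is an atom, the lifting
property gives first $w<ws$ and then $w\leq txs$. The interval $[x,txs]$ has
length two, so it has only two atoms, and $w=y$. Dually, a coatom $w\neq txs$
satisfies $ws<w$ and $xs\leq w$, so $w=y'$.
\end{proof}

\begin{thm}\label{thm:graded}
For any Coxeter system $(W,S)$ and any $X\subseteq T$, the following are
equivalent.
\begin{enumerate}
\item The poset $(W,\X)$ is graded by $\ell$.
\item For every ladder $(x,s,t)$ with $t\in X$, there is an $X$-path with three
arrows from $x$ to $tx$.
\item Condition $G(W',t)$ holds for every $t\in X$ and every $W'$ that is tight
at $t$.
\end{enumerate}
If they hold, then $P^J$ is order preserving on $(W,\X)$ for all $J\subseteq S$.
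\end{thm}

\begin{proof}
Clearly (1) implies (2), and Lemma~\ref{lem:ladder} shows that (2) and (3) are
equivalent. Assume (2) and (3). Let $\leq'$ be the order generated by the Bruhat
covering relations with label in $X$. We must show that $\leq'$ and $\X$ coincide.

For a ladder $(x,s,t)$ with $t\in X$, either $t^-,t^+\in X$ or $a,b\in X$. In both
cases Lemma~\ref{lem:ladder} gives
\begin{equation}\label{eq:half}
x\leq' txs\qquad\text{and}\qquad xs\leq' tx .
\end{equation}

For $s\in S$, let $P(w)$ and $\overline P(w)$ be the shorter and the longer of $w$
and $ws$. We claim that both functions preserve $\leq'$. Let $u\lessdot v=tu$ with
$t\in X$. There are three cases.
\begin{enumerate}
\item[(a)] If $s$ is a right descent of both $u$ and $v$, or of neither, then
$us\lessdot vs$ with label $t$, and the claim is clear.
\item[(b)] If $u<us$ and $vs<v$, then $v=us$ by the lifting property. So $u$ and
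$v$ have the same images.
\item[(c)] If $us<u$ and $v<vs$, then $(us,s,t)$ is a ladder. By \eqref{eq:half},
$P(u)=us\leq' v=P(v)$ and $\overline P(u)=u\leq' vs=\overline P(v)$.
\end{enumerate}

Now let $u\to v$ be any arrow with label in $X$. We prove that $u\leq' v$ by
induction on $\ell(v)$. Choose $s\in S$ with $vs<v$. If $u=vs$ we are done.
Otherwise \eqref{eq:translate} and the inductive hypothesis give $us\leq' vs$. If
$us<u$, then
\[
u=\overline P(us)\leq'\overline P(vs)=v.
\]
If $u<us$, then $s$ is a right descent of $us$ but not of $vs$. So a saturated
$\leq'$-chain from $us$ to $vs$ contains a step $w\lessdot w'=t'w$ with $t'\in X$,
$ws<w$ and $w'<w's$. Then $(ws,s,t')$ is a ladder, and $ws\leq' w's$ by (2).
Therefore
\[
u=P(us)\leq' P(w)=ws\leq' w's=\overline P(w')\leq'\overline P(vs)=v .
\]
This proves (1).

We have also shown that each $P^{\{s\}}$ preserves $\X$. Any pair $(u,v)$ is taken
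to $(P^J(u),P^J(v))$ by a finite sequence of the functions $P^{\{s\}}$ with
$s\in J$. The last assertion follows.
\end{proof}

Suppose that $X$ is an order ideal of $(T,\sqsubseteq)$ and that $t\in X$ is not
canonical in $W'$. Then $X$ contains $a$, $b$ and one of $t^-,t^+$, because these
are shorter than $t$ in $W'$. So Theorem~\ref{thm:graded} contains both main
theorems of \cite{CDS}.

For finite and affine groups the tightness restriction disappears.

\begin{prop}\label{prop:tight}
Let $W$ be finite or irreducible affine, and let $W'$ be a maximal dihedral
reflection subgroup. For either naming of $a,b$ and every integer $j$ with
$2\leq j\leq m-1$, there is a ladder $(x,s,r_j)$ with $xsx^{-1}=r_{j-1}$.
\end{prop}

\begin{proof}
If $W'$ is finite, it is the pointwise stabilizer of the intersection of two
walls. Hence $W'=gW_Jg^{-1}$, with $|J|=2$ and $g$ the shortest element of $gW_J$.
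Then $\ell(wg)=\ell'(w)+\ell(g)$ for $w\in W'$. Take $x=z_{j-2}g$, and take
$s\in J$ such that $xs=z_{j-1}g$.

Otherwise $W$ is affine and the walls of $W'$ form a parallel class. Regard the
roots as affine functions. Put $t=r_j$ and let $H$ be the wall of $r_{j-1}$. The
finite set $N(t)\setminus W'$ splits into pairs $\{r,trt\}$, with
$\beta_{trt}=-t\beta_r$. For each pair, the function
$\beta_r+\beta_{trt}=(r\,|\,t)\beta_t$ is constant on $H$, while $\beta_r$ is not.
By going far enough along $H$ in a generic direction, we find a point of $H$, on
no other wall, at which $\beta_r$ and $\beta_{trt}$ have opposite signs for all
the pairs.

Let $x<xs$ be the elements whose alcoves are adjacent at that point. For
$u\in\{x,xs\}$, the set $N(u)$ contains exactly one member of each pair. By
\eqref{eq:diff}, the difference $\ell(tu)-\ell(u)$ can therefore be computed in
$W'$, where $x$ and $xs$ correspond to $z_{j-2}$ and $z_{j-1}$. It equals $3$ for
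$u=x$ and $1$ for $u=xs$. So $(x,s,t)$ is a ladder.
\end{proof}

\begin{cor}\label{cor:local}
Let $W$ be finite or irreducible affine. Then $(W,\X)$ is graded by $\ell$ if and
only if $G(W',t)$ holds for every maximal dihedral reflection subgroup $W'$ and
every $t\in X\cap W'$ that is not canonical in $W'$.
\end{cor}

In other groups the restriction to tight subgroups is essential.

\begin{ex}
Let $S=\{s_1,s_2,s_3\}$ with $m(s_i,s_j)=\infty$ for $i\neq j$, and let
\[
X=S\cup\{s_1s_2s_1,\ s_1s_3s_1,\ t_0\},\qquad t_0=s_1s_2s_3s_2s_1 .
\]
The Cayley graph is a tree, so for a ladder $(x,s,t)$ the element $xs$ is the
prefix of $t$ of length $(\ell(t)-1)/2$. Thus the only subgroup tight at
$s_1s_is_1$ is $\langle s_1,s_i\rangle$, and the only one tight at $t_0$ is
$\langle s_1s_2s_1,s_1s_3s_1\rangle$. In each case $a,b,t^-\in X$, so $(W,\X)$ is
graded. However, $G(W',t_0)$ fails for $W'=\langle s_1,s_2s_3s_2\rangle$. In
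particular $X$ is not an order ideal.
\end{ex}

The projections can be order preserving when the poset is not graded.

\begin{thm}\label{thm:proj}
Let $X\subseteq T$. Suppose that each maximal dihedral reflection subgroup $W'$
satisfies one of the following conditions:
\begin{enumerate}
\item $X\cap W'\subseteq\{a,b\}$;
\item $\{a,b\}\subseteq X$;
\item $m=\infty$ and, for some naming and some $q\leq\infty$,
$X\cap W'=\{r_i:1\leq i<q\}$.
\end{enumerate}
Then all the functions $P^J$ are order preserving on $(W,\X)$. If $W$ is finite or
irreducible affine, the converse holds.
\end{thm}

\begin{proof}
As before, it suffices to consider $P=P^{\{s\}}$ and an arrow $u\to v=tu$ with
$t\in X$. If $v=us$ then $P(u)=P(v)$. If $s$ is a right descent of both $u$ and
$v$, or of neither, we use \eqref{eq:translate}. In the remaining cases put
$x=P(u)$. Then $P(v)=txs$, and there are arrows $x\to xs\to txs\to tx$. We must
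show that $x\X txs$.

Let $W'$ be the maximal dihedral reflection subgroup containing $t$ and
$xsx^{-1}$. By \eqref{eq:canonical}, the arrows above correspond to arrows
$z\to zs'\to tzs'\to tz$ of $W'$. Hence $t$ is not canonical, and (2) or (3) holds.

Assume (2). The elements of $W'$ that do not have $s'$ as a right descent form a
chain in the left weak order of $W'$. Both $z$ and $tzs'$ belong to this chain. So
they are joined by an $\{a,b\}$-path, and $x\X txs$.

Assume (3), and write $t=r_j$ with $j\geq2$, and $zs'=z_i$. Since $t\notin N(zs')$,
we have $i<j$. For $h<j$ we have $\ell'(tz_h)=2j-1-h$, so the arrow $tzs'\to tz$
forces $z=z_{i-1}$. The arrow $z\to zs'$ then forces $i\geq1$, and its label $r_i$
lies in $X$. Thus $x\to xs\to txs$ is an $X$-path.

For the converse, suppose that $\{a,b\}\not\subseteq X$ and that $t=r_j\in X$ with
$2\leq j\leq m-1$. Take a ladder $(x,s,t)$ as in Proposition~\ref{prop:tight}.
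Applying $P^{\{s\}}$ to $x\X tx$ gives $x\X txs$. By Lemma~\ref{lem:ladder}, this
forces $r_{j-1}\in X$. By induction $r_1,\dots,r_j\in X$, so $a\in X$ and
$b\notin X$. If $m<\infty$, the same argument with the other naming gives $b\in X$,
a contradiction. If $m=\infty$, that argument shows that no $r_i$ with $i\leq0$
lies in $X$, and (3) holds.
\end{proof}

\begin{cor}
Let $W$ be finite. If $m(s,s')\leq4$ for all $s,s'\in S$, the following are
equivalent: $X$ is an order ideal of $(T,\sqsubseteq)$; the poset $(W,\X)$ is
graded by $\ell$; all the functions $P^J$ preserve $\X$.

If some $m(s,s')\geq5$, the second property does not imply the first, even when
$S\subseteq X$. If some $m(s,s')\geq6$, the third does not imply the second.
\end{cor}

\begin{proof}
Each property implies the next one by Theorem~\ref{thm:graded}. If all entries are
at most $4$, the reflections of a maximal dihedral subgroup have $\ell'$-length $1$
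or $3$. So the generating relations of $\sqsubseteq$ go from a canonical generator
of such a subgroup to a non-canonical reflection of it. By
Theorem~\ref{thm:proj}, the third property implies the first.

Now let $W'=\langle s,s'\rangle$. A reflection of $W'$ is canonical in every other
maximal dihedral subgroup containing it, since otherwise both canonical generators
of that subgroup would lie below it in the Bruhat order, and hence in $W'$. For
$m\geq5$, the set $S\cup\{r_3,r_{-2}\}$ satisfies Corollary~\ref{cor:local} but
omits $r_2\sqsubseteq r_3$. For $m\geq6$, the set $S\cup\{r_3\}$ satisfies the
hypothesis of Theorem~\ref{thm:proj} but not $G(W',r_3)$.
\end{proof}

\section{Shellability and open problems}\label{sec:shell}

Fix a Coxeter element $c=s_1\cdots s_n$, where $S=\{s_1,\dots,s_n\}$. A
\emph{shelling} of a pure simplicial complex is a finite or infinite list
$F_1,F_2,\dots$ of its facets with the following property: for $i<j$, there is
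$h<j$ such that $F_i\cap F_j\subseteq F_h$ and $|F_j\setminus F_h|=1$. A poset is
\emph{shellable} if its order complex has a shelling.

\begin{dfn}
A set $X$ with $S\subseteq X\subseteq T$ is \emph{closed} if, for all distinct
$t,t'\in X$, the canonical generators of $\langle t,t'\rangle$ belong to $X$.
\end{dfn}

Every order ideal of $(T,\sqsubseteq)$ containing $S$ is closed. In particular $T$
and the sets $T_k$ are closed. Let $[e,c]_X$ denote the interval of $(W,\X)$; for
$X=T_k$ this is $[e,c]_k$.

\begin{thm}\label{thm:lattice}
If $X$ is closed, then $[e,c]_X$ is a lower semimodular lattice. In particular it
is shellable.
\end{thm}

\begin{proof}
The elements below $c$ in the Bruhat order are the subwords $c_I$, for
$I\subseteq[n]$. By the strong exchange property, the arrows ending at $c_I$ are
$c_{I\setminus i}\to c_I$ for $i\in I$. Let $t(I,i)$ be the label of this arrow,
and call $i$ \emph{removable from $I$} if $t(I,i)\in X$.

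We claim that if $i<j$ are both removable from $I$, then each remains removable
after the other has been removed. For $i$ this holds because
$t(I\setminus j,i)=t(I,i)$. For $j$, put
\[
x=c_{I\cap[i-1]},\qquad y=c_{I\cap\{i+1,\dots,j-1\}},\qquad r=ys_jy^{-1}.
\]
Then $t=t(I,i)=xs_ix^{-1}$ and $t'=t(I\setminus i,j)=xrx^{-1}$, while
$t(I,j)=tt't$.

The set $N(r)$ lies in $\langle s_{i+1},\dots,s_n\rangle$, so it meets
$\langle s_i,r\rangle$ only in $r$. Thus $s_i$ and $r$ are the canonical generators
of $\langle s_i,r\rangle$. The roots $x\beta_{s_i}$ and $x\beta_r$ are positive,
because $x\in\langle s_1,\dots,s_{i-1}\rangle$. By Theorem~\ref{thm:dyer}(2), $t$
and $t'$ are the canonical generators of
$\langle t,t'\rangle=\langle t(I,i),t(I,j)\rangle$. Hence $t'\in X$, which proves
the claim.

Since $S\subseteq X$, the interval consists of the $c_I$ with $I$ in the family
$\mathcal F$ of sets obtained from $[n]$ by successive removals. Let
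$[n]=I_0\supset I_1\supset\cdots$ and $[n]=K_0\supset K_1\supset\cdots$ be two
sequences of removals. By the claim and induction on $g+h$, the set $I_g\cap K_h$
is obtained from each of $I_{g-1}\cap K_h$ and $I_g\cap K_{h-1}$ by at most one
removal. So for $I,K\in\mathcal F$ we have $I\cap K\in\mathcal F$ and
$c_{I\cap K}\X c_I$.

Therefore $[e,c]_X$ is isomorphic to $(\mathcal F,\subseteq)$. This poset is graded
by cardinality and closed under intersection, so it is a lower semimodular lattice.
Semimodular lattices and their duals are shellable \cite[Section 3]{Bj}.
\end{proof}

We turn to the absolute orders. Let $\ell_X(w)$ be the least number of arrows in an
$X$-path from $e$ to $w$. Write $u\preccurlyeq_Xv$ if
$\ell_X(v)=\ell_X(u)+\ell_X(vu^{-1})$, and put
$[e,c]_{aX}=\{u:u\preccurlyeq_Xc\}$. For $X=T_k$ this is the interval $[e,c]_{ak}$
of \cite[Section 4]{CDS}. For $X=T$ it is the noncrossing partition poset, since
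$\ell_T$ is the reflection length \cite{Dy3}.

The element $c$ is not a product of fewer than $n$ reflections \cite{Dy3}. A
\emph{factorization} is a tuple $(t_1,\dots,t_n)\in T^n$ with $t_1\cdots t_n=c$; its
entries are necessarily distinct. A \emph{segment} is a run of consecutive entries.
It is \emph{obtuse} if $(t\,|\,t')\leq0$ for any two distinct entries $t,t'$.

Part (2) of the next proposition provides the orders used in the shelling. Parts
(1) and (3) are closely related to the theorem of \cite{Weg}, and we claim no
novelty for them.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item If $t,t'$ are entries of a factorization and $(t\,|\,t')\leq0$, then they are
the canonical generators of $\langle t,t'\rangle$.
\item Let $A$ be the set of entries of a factorization. There is a total order
$\prec_A$ on $A$ such that, for every factorization $(t_1,\dots,t_n)$ with set of
entries $A$ and all $i<j$,
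\[
(t_i\,|\,t_j)<0\ \Rightarrow\ t_i\prec_At_j,\qquad
(t_i\,|\,t_j)>0\ \Rightarrow\ t_j\prec_At_i .
\]
\item Suppose that two factorizations agree outside a segment, and that this segment
is obtuse in both. Then it has the same set of entries in both.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The unfolding.} Let $\mathcal M$ be the set of finite entries $m\geq3$ of the
Coxeter matrix, and let $D=\prod_{m\in\mathcal M}[m-1]$ (a point if $\mathcal M$ is
empty). For $m\in\mathcal M$, let $R_m$ be the $D\times D$ matrix with entry $1$ at
$(d,d')$ if $d$ and $d'$ differ only in the coordinate $m$, and there by one, and
with entry $0$ otherwise. Let $R_2=0$, and let $R_\infty$ be twice the identity. The
vector $p$ given by $p_d=\prod_{m\in\mathcal M}\sin(d_m\pi/m)$ is positive, and
$R_mp=2\cos(\pi/m)\,p$ for all these matrices.

Let $Q$ be the quiver with vertex set $S\times D$ that has
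$(R_{m(s_i,s_j)})_{dd'}$ arrows from $(s_i,d)$ to $(s_j,d')$ for $i<j$. Number its
vertices compatibly with the order $s_1,\dots,s_n$. Let $\Lambda=\Z^{S\times D}$, with
basis $\varepsilon_{s,d}$, and let $\tilde s$ be the product of the commuting
reflections in the vectors $\varepsilon_{s,d}$, $d\in D$. If $s\neq s'$ and
$m=m(s,s')<\infty$, then the subquiver on $\{s,s'\}\times D$ is a disjoint union of
quivers of type $A_{m-1}$. The product $\tilde s\tilde s'$ is a Coxeter element of
this subquiver, so it has order $m$. Hence $s\mapsto\tilde s$ extends to a
homomorphism $w\mapsto\tilde w$ from $W$ to the Weyl group of $Q$, and $\tilde c$ is
the product of its simple reflections in order.

For $t=wsw^{-1}$, the element $\tilde t$ is the product of the reflections in the
pairwise orthogonal roots $\tilde w\varepsilon_{s,d}$. These roots form a basis of the
lattice $\{\lambda\in\Lambda:\tilde t\lambda=-\lambda\}$, and up to sign they are its
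only vectors with $(\lambda,\lambda)=2$. So the set $\Gamma(t)$ of the $|D|$ positive
roots among the $\pm\tilde w\varepsilon_{s,d}$ depends only on $t$.

Define $\varphi:\Lambda\to V$ by $\varphi(\varepsilon_{s,d})=p_d\beta_s$. The
eigenvector equations give $\varphi\tilde s=s\varphi$. Hence
$\varphi(\gamma)=p_\gamma\beta_t$ for $\gamma\in\Gamma(t)$, with $p_\gamma>0$.
Applying $\varphi$ to
$\tilde t\gamma'=\gamma'-\sum_{\gamma\in\Gamma(t)}(\gamma,\gamma')\gamma$, we obtain
\begin{equation}\label{eq:fold}
\sum_{\gamma\in\Gamma(t)}p_\gamma\,(\gamma,\gamma')=p_{\gamma'}\,(t\,|\,t')
\qquad\text{for all }t,t'\in T,\ \gamma'\in\Gamma(t').
\end{equation}

Let $(t_1,\dots,t_n)$ be a factorization. By Theorem~\ref{thm:quiver}(1), the blocks
$\Gamma(t_1),\dots,\Gamma(t_n)$, each listed in any order, are the dimension vectors
of a complete exceptional sequence $(E_\gamma)$. In particular $\Hom$ and $\Ext$
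vanish between distinct members of a block. For $i<j$, $\gamma\in\Gamma(t_i)$ and
$\gamma'\in\Gamma(t_j)$, we have
\begin{equation}\label{eq:euler}
(\gamma,\gamma')=\dim\Hom(E_\gamma,E_{\gamma'})-\dim\Ext(E_\gamma,E_{\gamma'}).
\end{equation}
We claim that, in this situation,
\begin{equation}\label{eq:nohom}
(t_i\,|\,t_j)\leq0\quad\Rightarrow\quad\Hom(E_\gamma,E_{\gamma'})=0 .
\end{equation}
By Theorem~\ref{thm:quiver}(2), a nonzero map $E_\gamma\to E_{\gamma'}$ is injective
or surjective. Suppose that it is injective. For each $\delta\in\Gamma(t_j)$, the
space $\Ext(E_\gamma,E_\delta)$ is a quotient of $\Ext(E_{\gamma'},E_\delta)=0$. So
$(\gamma,\delta)\geq0$, with strict inequality for $\delta=\gamma'$, and
\eqref{eq:fold} gives $(t_i\,|\,t_j)>0$. If the map is surjective, then for each
$\delta\in\Gamma(t_i)$ the space $\Ext(E_\delta,E_{\gamma'})$ is a quotient of
$\Ext(E_\delta,E_\gamma)=0$, and we conclude in the same way. This proves
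\eqref{eq:nohom}.

\emph{Proof of (1).} By \eqref{eq:euler} and \eqref{eq:nohom}, the integers
$-(\gamma,\gamma')$, for $\gamma\in\Gamma(t)$ and $\gamma'\in\Gamma(t')$, are
nonnegative. They define a bipartite multigraph on $\Gamma(t)\sqcup\Gamma(t')$. By
\eqref{eq:fold}, the numbers $p_\gamma$ form a positive eigenvector of its adjacency
matrix, with eigenvalue $-(t\,|\,t')$. This eigenvalue is therefore the norm of the
matrix. By Kronecker's theorem \cite[Theorem 1.1.1]{GHJ}, the norm of an integer
matrix is at least $2$ or equals $2\cos(\pi/m)$ for an integer $m\geq2$. Now apply
Theorem~\ref{thm:dyer}(2).

\emph{Proof of (2).} For $i<j$, write $t_i\leadsto t_j$ if $(t_i\,|\,t_j)>0$, and
$t_j\leadsto t_i$ if $(t_i\,|\,t_j)<0$. Suppose that $t\leadsto t'$ and
$\gamma\in\Gamma(t)$. By \eqref{eq:fold}, there is $\gamma'\in\Gamma(t')$ such that
$(\gamma,\gamma')$ has the same sign as $(t\,|\,t')$. By \eqref{eq:euler},
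$\Hom(E_\gamma,E_{\gamma'})\neq0$ if this sign is positive, and
$\Ext(E_{\gamma'},E_\gamma)\neq0$ if it is negative. In both cases the quiver of
Theorem~\ref{thm:quiver}(3) has an arrow from $E_\gamma$ to $E_{\gamma'}$. A cycle of
$\leadsto$ would thus give an infinite directed walk in a finite acyclic quiver. So
$\leadsto$ has no cycle.

The nonzero $\Hom$ or $\Ext$ just found also determines which of $t,t'$ comes first in
any factorization containing both. Hence $\leadsto$ depends only on $A$. Take for
$\prec_A$ any total order such that $t\leadsto t'$ implies $t'\prec_At$.

\emph{Proof of (3).} Let $w$ be the product of the segment. Conjugate by $w$ the
entries preceding the segment and move them past it, using $xw=w(w^{-1}xw)$. In this
way we may assume that the segment is initial. The two exceptional sequences then have
the same terms after the segment. By \eqref{eq:nohom} and
Theorem~\ref{thm:quiver}(4), their initial parts both list the simple objects of one
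and the same category. Applying $\varphi$ to the dimension vectors gives the result.
\end{proof}

Define the \emph{weight} of a factorization to be $\sum_i\ell(t_i)$.

\begin{lem}\label{lem:straight}
Let $X$ be closed, and let $(t_1,\dots,t_n)\in X^n$ be a factorization with
$(t_i\,|\,t_{i+1})>0$. There is a factorization in $X^n$ of smaller weight that differs
from it only in the positions $i$ and $i+1$.
\end{lem}

\begin{proof}
Let $a,b\in X$ be the canonical generators of $W'=\langle t_i,t_{i+1}\rangle$. We show
that $w=t_it_{i+1}$ is $ab$ or $ba$. This is clear if $m=\infty$, since $w$ generates
$\langle ab\rangle$. If $m<\infty$, then $w=(ab)^{-d}$ for some $d\in[m-1]$, and so
$w=r_1r_{1+d}=r_mr_d$. Both of these pairs generate $W'$, and both can be substituted
for $(t_i,t_{i+1})$ in the factorization. Their roots form the angles $d\pi/m$ and
$(m-d)\pi/m$, one of which is at least $\pi/2$. By Proposition~\ref{prop:key}(1), the
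corresponding pair is $\{a,b\}$.

Replace $(t_i,t_{i+1})$ by $(a,b)$ or $(b,a)$ accordingly. At least one of
$t_i,t_{i+1}$ is not canonical, and a non-canonical reflection of $W'$ lies above both
$a$ and $b$ in the Bruhat order. So the weight decreases.
\end{proof}

\begin{thm}\label{thm:shell}
If $X$ is closed, then $([e,c]_{aX},\preccurlyeq_X)$ is a graded poset of rank $n$, and
it is shellable.
\end{thm}

\begin{proof}
Identify a factorization $F=(t_1,\dots,t_n)\in X^n$ with the set
$\{u_0,\dots,u_n\}$, where $u_i=t_{i+1}\cdots t_n$. Note that $u_i$ has reflection
length $n-i$. Let $\Delta$ be the simplicial complex with these facets. We first shell
$\Delta$, and then show that it is the order complex of $[e,c]_{aX}$.

For each set of entries $A$, fix an order $\prec_A$ as in
Proposition~\ref{prop:key}(2). Order the facets first by weight, then by their sets of
entries in any fixed way, and finally, for a given set $A$, lexicographically with
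respect to $\prec_A$. There are finitely many facets of each weight, so this is a list.

Call $u_i$, for $0<i<n$, a \emph{descent} of $F$ if $t_{i+1}\prec_At_i$. In this case
$(t_i\,|\,t_{i+1})\geq0$. If this number is zero, exchange $t_i$ and $t_{i+1}$; if it is
positive, apply Lemma~\ref{lem:straight}. Either way,
\begin{equation}\label{eq:descent}
\text{if $u_i$ is a descent of $F$, then an earlier facet contains $F\setminus\{u_i\}$.}
\end{equation}

Let $G$ be a face of $\Delta$. Its vertices cut each facet containing it into segments,
whose positions and products depend only on $G$. Let $F_0$ be the first facet containing
$G$. By \eqref{eq:descent}, all the descents of $F_0$ lie in $G$. We claim that $F_0$ is
the only facet containing $G$ with this property.

Let $F$ be any such facet. Its segments are increasing, and hence obtuse by
Proposition~\ref{prop:key}(2). The same holds for $F_0$. Substituting one segment of
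$F_0$ into $F$ gives a factorization, so by Proposition~\ref{prop:key}(3) corresponding
segments of $F$ and $F_0$ have the same entries. Thus $F$ and $F_0$ have the same set of
entries $A$, and both list each segment in $\prec_A$-increasing order. Hence $F=F_0$.

Now let $F'$ precede $F$, and put $G=F\cap F'$. Since $F$ is not the first facet
containing $G$, it has a descent outside $G$. By \eqref{eq:descent}, our list is a
shelling.

Next, let $w$ be the product of a segment with $h$ entries of some facet. We show that
$\ell_X(w)=h$. Certainly $\ell_X(w)\geq h$, for otherwise $c$ would be a product of fewer
than $n$ reflections. In the first facet containing the two endpoints of the segment, the
corresponding segment is obtuse. By Proposition~\ref{prop:key}(1) and
Theorem~\ref{thm:dyer}(2), its entries are the canonical generators of a reflection
subgroup. They form a reduced word for $w$ in that subgroup, and the suffixes of this word
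give an $X$-path with $h$ arrows from $e$ to $w$.

It follows that every face of $\Delta$ is a chain of $[e,c]_{aX}$. Conversely, suppose that
$e=v_0\preccurlyeq_Xv_1\preccurlyeq_X\cdots\preccurlyeq_Xv_q=c$. Then
$\sum_g\ell_X(v_gv_{g-1}^{-1})=\ell_X(c)=n$. Writing each $v_gv_{g-1}^{-1}$ as a product of
$\ell_X(v_gv_{g-1}^{-1})$ elements of $X$, we get a facet containing all the $v_g$. Hence
$\preccurlyeq_X$ is a partial order on $[e,c]_{aX}$, and its order complex is $\Delta$.
\end{proof}

Taking $X=T_k$ in Theorems~\ref{thm:lattice} and~\ref{thm:shell} proves
\cite[Conjecture 4.3]{CDS}. Taking $X=T$ gives the following.

\begin{cor}
The noncrossing partition poset of any Coxeter element in a Coxeter group of finite rank
$n\geq2$ is shellable. In particular, its proper part is homotopy equivalent to a wedge of
spheres of dimension $n-2$.
\end{cor}

The conjectures of \cite{CDS} on log-concavity and unimodality are not addressed here. Our
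results also leave two questions open. The first arises because the converse in
Theorem~\ref{thm:proj} is proved only for finite and affine groups.

\begin{prob}
For an arbitrary Coxeter system, describe the sets $X$ for which all the functions $P^J$
preserve $\X$.
\end{prob}

The second arises because the orders $\prec_A$ vary with $A$, so that our shelling does not
come with an edge labelling.

\begin{prob}
Is $[e,c]_{aX}$ EL-shellable for every closed set $X$?
\end{prob}

\end{document}
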